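\documentclass[a4paper,11pt]{amsart}
\allowdisplaybreaks
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Co}{\mathscr{C}}
\newcommand{\Cow}{\Co^1_{\mathbb W}}
\newcommand{\Ar}{\mathscr{A}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Cont}{\mathrm{Cont}_c(\HH)}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\de}{\partial}
\newcommand{\grad}{\nabla}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\title[Contact minimizers in $\HH$]{Contact-minimizing graphs\\ in the first Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}
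\subjclass[2020]{53C17, 49Q20, 53D10}
\keywords{Sub-Riemannian perimeter, Heisenberg group, contact diffeomorphisms, ruled surfaces, graph selectors, canonical systems}

\begin{document}
\begin{abstract}
We determine the entire $\Co^1$-intrinsic graphs in the first Heisenberg group whose sub-Riemannian area cannot be decreased by any compactly supported contact diffeomorphism: they are exactly the graphs ruled by horizontal lines. Such graphs were known to be critical and stable under contact variations. We show that they are strict global minimizers in their contact orbit, and that there are no other minimizers. No Euclidean regularity is assumed.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about how much of the minimality of a surface in the Heisenberg group $\HH$ can be tested with contact diffeomorphisms. The question arises because the regular surfaces of $\HH$ may be fractal from the Euclidean point of view. A general smooth deformation can then make their area infinite, while a contact one cannot.

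We need a little notation; details are in Section~\ref{sec:prel}. A continuous function $f:\R^2\to\R$ of the variables $(\eta,\tau)$ belongs to $\Cow$ when the distribution
\[
\psi=\grad^ff=\de_\eta f+\tfrac12\de_\tau(f^2)
\]
is a continuous function. Its intrinsic graph $\Gamma_f\subset\HH$ has area element $\sqrt{1+\psi^2}\dd\eta\dd\tau$, and we write $\Ar$ for the area. The \emph{characteristics} of $f$ are the integral curves of $\grad^f=\de_\eta+f\de_\tau$. They lift to horizontal curves in $\Gamma_f$ and, since $f$ is only continuous, they may branch and merge. The graph is \emph{ruled} if it is a union of horizontal straight lines.

Let $\Cont$ be the group of smooth compactly supported contact diffeomorphisms. For $\Phi\in\Cont$ supported in a bounded open set $\Omega$, put
\[
\D_f(\Phi):=\Ar(\Phi(\Gamma_f)\cap\Omega)-\Ar(\Gamma_f\cap\Omega).
\]
We call $\Gamma_f$ \emph{contact-minimizing} if $\D_f\ge0$ on $\Cont$. We call it \emph{contact-critical} if the first derivative of $\D_f(\Phi_\epsilon)$ vanishes at $\epsilon=0$ for every smooth family $\Phi_\epsilon\in\Cont$ with $\Phi_0=\Id$ and supports in a fixed compact set. It is \emph{contact-stable} if, in addition, the second derivative at $\epsilon=0$ is always nonnegative.

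Golo \cite[Theorems 1.1 and 8.2]{Golo} showed that ruled graphs satisfy the first and second order conditions, and concluded that a contact-stable graph need not be area-minimizing. This leaves two questions. Can a higher order variation, or a contact diffeomorphism far from the identity, decrease the area of a ruled graph? And which graphs are contact-minimizing? Our main result answers both.

\begin{theorem}\label{thm:main}
Let $f\in\Cow$. Then $\Gamma_f$ is contact-minimizing if and only if it is ruled. In this case $\D_f(\Phi)>0$ for every $\Phi\in\Cont$ with $\Phi(\Gamma_f)\ne\Gamma_f$.
\end{theorem}

The competitors $\Phi(\Gamma_f)$ are not required to be graphs, or to be close to $\Gamma_f$. Young \cite{Young-ruled} proved that an entire ruled intrinsic graph is area-minimizing only if it is a vertical plane. Hence every non-planar ruled graph of class $\Cow$ is the unique area minimizer in its contact orbit, without being area-minimizing. A smooth example is $f=2\eta\tau/(1+\eta^2)$; compare \cite{DGN}.

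As for the other implication, rulings have been obtained from stationarity under variations that are not contact, for $f$ of class $\Co^2$ \cite{BSV}, $\Co^1$ \cite{GR}, Lipschitz \cite{NS}, or Sobolev with additional integrability \cite{NSV}. Under contact variations stationarity is not enough; see \cite{Young-harm} and Remark~\ref{rem:catenary}. The reason, pointed out in \cite{Young-harm,Young-ruled}, is that contact maps preserve the way in which points of a surface are joined by horizontal curves. For $f\in\Cow$ this pattern could a priori be very complicated. The next result, which we use in the proof of Theorem~\ref{thm:main}, restricts it.

\begin{theorem}\label{thm:bigon}
If $f\in\Cow$ and $\Gamma_f$ is contact-critical, then two points of $\R^2$ are joined by at most one characteristic.
\end{theorem}

For Lipschitz functions, the infinitesimal condition of \cite{Golo} is already equivalent to global minimality.

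\begin{theorem}\label{thm:stable}
Let $f\in\Cow$ be locally Lipschitz. Then $\Gamma_f$ is contact-stable if and only if it is contact-minimizing.
\end{theorem}

We do not know whether Theorem~\ref{thm:stable} holds for all $f\in\Cow$.

Our starting point is the Lagrangian description of contact variations in \cite{Golo}, to which we add two classical tools. To prove that ruled graphs minimize, we view the images of the rulings, in a moving frame, as a Legendrian isotopy, and we estimate the area along a graph selector in the sense of Sikorav and Chaperon \cite{PPS}. This is close in spirit to the monotonicity of minimax values along positive Legendrian isotopies \cite{CFP}. To prove Theorem~\ref{thm:bigon}, we attach to each characteristic a linear system with a spectral parameter, in the manner of a Lax pair. Its monodromy turns out to depend only on the endpoints, and de Branges' uniqueness theorem \cite{dB} applies. The recovery of a path from its developments also appears in \cite{HL}. Finally, we show that a characteristic of a contact minimizer that does not branch lifts to a straight line. We do this by inserting along it a magnified copy of a tiny, almost flat piece of the surface.

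Section~\ref{sec:prel} contains the definitions, and Section~\ref{sec:lag} the competitors and the first variation. In Section~\ref{sec:ruled} we prove the area inequality for ruled graphs. Sections~\ref{sec:bigon} and~\ref{sec:lens} deal with the characteristics of critical and of minimizing graphs. Theorems~\ref{thm:main} and~\ref{thm:stable} are proved in Section~\ref{sec:proofs}. Some elementary formulas are collected in the Appendix.

\section{Preliminaries}\label{sec:prel}

\subsection{The Heisenberg group}
We use coordinates $(\xi,\eta,\tau)$ in which
\[
(\xi,\eta,\tau)*(\xi',\eta',\tau')=(\xi+\xi',\eta+\eta',\tau+\tau'+\xi\eta').
\]
The horizontal bundle $H$ is the kernel of $\theta:=\mathrm d\tau-\xi\,\mathrm d\eta$. The left-invariant fields $X=\de_\xi$ and $Y=\de_\eta+\xi\de_\tau$ form an orthonormal frame of $H$, which we also use to compare horizontal vectors at different points. For $\Phi\in\Cont$ we have $\Phi^*\theta=\mu\theta$, and $\mu>0$ because $\mu=1$ near infinity.

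Let $\mathcal G$ be the group generated by left translations and by rotations about the vertical axis. It preserves $\theta$ and acts on $(\xi,\eta)$ by Euclidean motions. Its Lie algebra is spanned by the fields
\begin{equation}\label{eq:killing}
\de_\tau,\qquad \de_\eta,\qquad \de_\xi+\eta\de_\tau,\qquad
\eta\de_\xi-\xi\de_\eta+\tfrac12(\eta^2-\xi^2)\de_\tau,
\end{equation}
on which $\theta$ takes the values $1$, $-\xi$, $\eta$ and $\frac12(\xi^2+\eta^2)$.

\subsection{Intrinsic graphs and characteristics}
In these coordinates $\Gamma_f=\{\xi=f(\eta,\tau)\}$. We regard a characteristic as a $\Co^1$ function $g$ on an interval with $g'(t)=f(t,g(t))$. By Peano's theorem there is one through each point. Maxima, minima, concatenations and uniform limits of characteristics are characteristics. We use two known facts; see \cite{ASV,BS,Daf}.

\begin{lemma}\label{lem:basic}
Let $f\in\Cow$.
\begin{enumerate}
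\item $f(\eta,\tau+\sigma)-f(\eta,\tau)=o(|\sigma|^{1/2})$ as $\sigma\to0$, locally uniformly in $(\eta,\tau)$.
\item Every characteristic $g$ is of class $\Co^2$, and $g''(t)=\psi(t,g(t))$.
\end{enumerate}
\end{lemma}

Thus the first and second derivatives of $v\in\Co^2(\R^2)$ along a characteristic are $\grad^fv$ and
\[
\Delta^fv:=\de_\eta^2v+2f\de_\eta\de_\tau v+f^2\de_\tau^2v+\psi\,\de_\tau v.
\]

A characteristic $g$ lifts to the horizontal curve $(g'(t),t,g(t))$, which is straight exactly when $g$ is a \emph{parabola}, that is, a polynomial of degree at most two. Suppose that each point of $\R^2$ is interior to a parabolic arc of characteristic. Then, by \cite[Lemma 3.5]{Golo}, the parabolas
\begin{equation}\label{eq:parabolas}
g(t,\zeta)=\tfrac12\psi(0,\zeta)t^2+f(0,\zeta)t+\zeta
\end{equation}
are characteristics on all of $\R$, and $g(t,\cdot)$ is an increasing homeomorphism of $\R$ for each $t$. So this local condition is equivalent to $\Gamma_f$ being ruled.

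\subsection{Area and contact diffeomorphisms}
Throughout, $F(s):=\sqrt{1+s^2}$. The field $T:=\psi X+Y$ along $\Gamma_f$ is tangent to the lifted characteristics, and $\|T\|=F(\psi)$. By definition, $\Ar(\Phi(\Gamma_f)\cap\Omega)$ is the perimeter
\[
\sup\Big\{\int_E(XV_1+YV_2)\dd\mathscr L^3:\ V_1,V_2\in\Co^\infty_c(\Omega),\ V_1^2+V_2^2\le1\Big\}
\]
of $E=\Phi(\{\xi<f\})$. The set $\{\xi<f\}$ has perimeter measure $F(\psi)\dd\eta\dd\tau$, and its horizontal unit normal $\nu$ is orthogonal to $T$; see \cite{ASV}. We have $\det\mathrm d\Phi=\mu^2$ and $\det(\mathrm d\Phi|_H)=\mu$. Hence a change of variables multiplies the perimeter measure by $\mu^2\|(\mathrm d\Phi|_H)^{-\top}\nu\|=\mu\|\mathrm d\Phi(T)\|/\|T\|$, and
\begin{equation}\label{eq:area}
\D_f(\Phi)=\int_{\R^2}\big(\mu\|\mathrm d\Phi(T)\|-\|T\|\big)\dd\eta\dd\tau ,
\end{equation}
where the integrand is evaluated at $(f(\eta,\tau),\eta,\tau)$.

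\section{Lagrangian competitors and the first variation}\label{sec:lag}

\begin{definition}
Let $f\in\Cow$. A $\Co^2$-diffeomorphism $\phi=(\phi_1,\phi_2)$ of $\R^2$ is \emph{admissible} if there is a $\Co^2$-continuous path of diffeomorphisms $\phi^s$, $s\in[0,1]$, from $\Id$ to $\phi$, with supports in a fixed compact set and with $\grad^f\phi^s_1>0$ everywhere.
\end{definition}

An admissible $\phi$ sends the characteristics of $f$ to those of a function $\bar f\in\Cow$. Writing $\bar\psi=\grad^{\bar f}\bar f$, we have
\begin{equation}\label{eq:barf}
\bar f\circ\phi=\frac{\grad^f\phi_2}{\grad^f\phi_1},\qquad
\bar\psi\circ\phi=\frac{\Delta^f\phi_2}{(\grad^f\phi_1)^2}-\frac{\grad^f\phi_2\,\Delta^f\phi_1}{(\grad^f\phi_1)^3}.
\end{equation}
This is \cite[Proposition 4.1]{Golo} for smooth $\phi$, and the $\Co^2$ case follows by approximation.

\begin{proposition}\label{prop:competitor}
Let $\Gamma_f$ be contact-minimizing, let $\phi$ be admissible, and let $v\in\Co^2_c(\R^2)$ satisfy $1+\de_\tau v\ge0$. Then
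\begin{equation}\label{eq:competitor}
\int_{\R^2}\Big[F(\bar\psi+\Delta^{\bar f}v)(1+\de_\tau v)-F(\psi)\Big]\dd\eta\dd\tau\ge0 .
\end{equation}
\end{proposition}

For $V=(V_1,V_2)$, the integrand of the first variation in \cite[Section 6]{Golo} is
\[
\I(V):=F'(\psi)\big(\Delta^fV_2-2\psi\grad^fV_1-f\Delta^fV_1\big)+F(\psi)(\de_\eta V_1+\de_\tau V_2).
\]

\begin{proposition}\label{prop:flux}
Let $\Gamma_f$ be contact-critical and let $g$ be a characteristic on an open interval $I_0$. For all $V\in\Co^2_c(I_0\times\R;\R^2)$,
\begin{equation}\label{eq:flux}
\int_{\{\tau>g(\eta)\}}\I(V)\dd\eta\dd\tau=-\int_{I_0}F(g'')\,(V_2-g'V_1)(t,g(t))\dd t .
\end{equation}
\end{proposition}

\subsection{Proof of Proposition \ref{prop:competitor}}\label{ss:lift}
Suppose first that the path $\phi^s$ is smooth, with velocity field $V^s$, and let $f^s$ be given by \eqref{eq:barf}. The curves $s\mapsto(f^s(\phi^s(p)),\phi^s(p))$ are trajectories of the contact vector field
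\[
(YV_2^s-\xi YV_1^s)\de_\xi+V_1^s\de_\eta+V_2^s\de_\tau ,
\]
whose contact Hamiltonian is $V_2^s-\xi V_1^s$. The functions $f^s$ are uniformly bounded on the support of the path. So we can cut off the Hamiltonian for large $|\xi|$ without changing these trajectories. We get a smooth family $\Phi^s\in\Cont$ with $\Phi^s(\Gamma_f)=\Gamma_{f^s}$. Therefore
\[
\int_{\R^2}\big[F(\bar\psi\circ\phi)\det\mathrm d\phi-F(\psi)\big]\dd\eta\dd\tau=\D_f(\Phi^1)\ge0 .
\]
The left-hand side is $\Co^2$-continuous in $\phi$, and the conditions on the path are $\Co^1$-open. By mollification, the inequality holds for every admissible $\phi$.

For $0<s<1$, the composition of $\phi$ with the diffeomorphism $(\eta,\tau)\mapsto(\eta,\tau+sv)$ is again admissible, because the first component does not change. This gives \eqref{eq:competitor} with $sv$ in place of $v$. Let $s\to1$. \qed

\subsection{Proof of Proposition \ref{prop:flux}}
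Lift the family $\Id+\epsilon V$ as above and differentiate the area at $\epsilon=0$. By \eqref{eq:barf} we get $\int_{\R^2}\I(V)=0$ for smooth compactly supported $V$, and then for $V\in\Co^2_c$ by density.

Fix, for the rest of the paper, a smooth nondecreasing function $k$ with $k=0$ on $(-\infty,-1]$, $k=1$ on $[1,\infty)$ and $k'=\frac12$ on $[-\frac12,\frac12]$. Set $\sigma=\tau-g(\eta)$. By \eqref{eq:leibniz} and \eqref{eq:step},
\[
\I\big(k(\sigma/\delta)V\big)=k(\sigma/\delta)\,\I(V)+\frac{k'(\sigma/\delta)}{\delta}F(\psi)(V_2-g'V_1)+o(\delta^{-1}),
\]
and the error vanishes where $|\sigma|>\delta$. Integrate and let $\delta\to0$. \qed

\section{The area inequality for ruled graphs}\label{sec:ruled}

\begin{proposition}\label{prop:ruled}
If $f\in\Cow$ and $\Gamma_f$ is ruled, then for all $\Phi\in\Cont$
\begin{equation}\label{eq:deficit}
\D_f(\Phi)\ge\int_{\R^2}\mu\left(\|\mathrm d\Phi(T)\|-\frac{|\langle\mathrm d\Phi(T),T\rangle|}{\|T\|}\right)\dd\eta\dd\tau .
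\end{equation}
\end{proposition}

We need the existence of graph selectors. Let $S^1$ be a circle, and give $J^1S^1=\R\times S^1\times\R$ the coordinates $(\xi,\eta,\tau)$ and the contact form $\theta$.

\begin{theorem}[Chaperon, Chekanov]\label{thm:selector}
Let $L_\zeta$, $\zeta\in[-r,r]$, be a smooth isotopy of embedded Legendrian circles in $J^1S^1$ starting at $\{\xi=\tau=0\}$. There is a Lipschitz function $u:S^1\times[-r,r]\to\R$ such that, for each $(\eta,\zeta)$, the curve $L_\zeta$ contains a point of the form $(\xi,\eta,u(\eta,\zeta))$.
\end{theorem}

Indeed, by \cite{Cha,Che} (see also \cite[Section 4]{CFP}) the curves $L_\zeta$ have a smooth family of generating functions $S_\zeta(\eta,e)$, $e\in\R^N$, quadratic at infinity. One takes for $u(\eta,\zeta)$ the minimax value of $S_\zeta(\eta,\cdot)$. It is a critical value, and it depends on the parameters in a Lipschitz way; see \cite[Section 2]{PPS}.

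\subsection{Proof of Proposition \ref{prop:ruled}}
We first reduce to the smooth case. Let $g$ be as in \eqref{eq:parabolas}. Mollify it in $\zeta$ at scale $1/j$ and add $\zeta/j$. The result $g_j$ is a smooth family of parabolas with $\de_\zeta g_j\ge1/j$. The formula $f_j(t,g_j)=\de_tg_j$ defines a smooth function with ruled graph, and $f_j\to f$, $\grad^{f_j}f_j\to\psi$ locally uniformly. By \eqref{eq:area}, both sides of \eqref{eq:deficit} pass to the limit. So we may assume that the rulings are the lifts of a smooth family of parabolas $g(\cdot,\zeta)$ with $\de_\zeta g>0$.

Choose a smooth path $R_\zeta\in\mathcal G$ such that $P(t,\zeta):=R_\zeta(0,t,0)$ runs along the ruling with label $\zeta$, with velocity $T/\|T\|$ and with $\eta=0$ at $t=0$. The field $(\mathrm dR_\zeta)^{-1}\de_\zeta R_\zeta$ is a linear combination of the fields \eqref{eq:killing}. Hence
\[
\theta\big(\de_\zeta R_\zeta(\xi,\eta,\tau)\big)=c_0(\zeta)(\xi^2+\eta^2)+c_1(\zeta)\xi+c_2(\zeta)\eta+c_3(\zeta).
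\]
In particular
\[
h_0(t,\zeta):=\theta(\de_\zeta P)=c_0t^2+c_2t+c_3 .
\]
On the other hand $h_0(t,\zeta)=(\de_\zeta g)(t/\|T\|,\zeta)$. So $\|T\|\dd\eta\dd\tau=h_0\dd t\dd\zeta$, and $h_0>0$ for all $t\in\R$. It follows that $c_0\ge0$.

Now write the image of the ruling in the moving frame:
\[
L(t,\zeta)=(x,y,z)(t,\zeta):=R_\zeta^{-1}\big(\Phi(P(t,\zeta))\big).
\]
Then $\de_tz=x\,\de_ty$ and $\de_ty=\langle\mathrm d\Phi(T),T\rangle/\|T\|^2$. Applying $\theta$ to the $\zeta$-derivative of $\Phi\circ P=R_\zeta(L)$ gives
\begin{equation}\label{eq:h}
0<h:=\mu h_0=\de_\zeta z-x\,\de_\zeta y+c_0x^2+c_1x+h_0(y,\zeta).
\end{equation}
Outside a compact set $K$ we have $L(t,\zeta)=(0,t,0)$. Let $\Pi(t,\zeta):=(y(t,\zeta),\zeta)$, and choose $Q=[-r,r]^2$ with $K\cup\Pi(K)$ in its interior. By \eqref{eq:area}, inequality \eqref{eq:deficit} is equivalent to
\begin{equation}\label{eq:goal}
\int_Qh\,|\de_ty|\dd t\dd\zeta\ge\int_Qh_0\dd t\dd\zeta .
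\end{equation}

After identifying $-r$ with $r$ in the variables $t$ and $\eta$, the curves $L(\cdot,\zeta)$ satisfy the hypotheses of Theorem~\ref{thm:selector}. We get a Lipschitz function $u:Q\to\R$ such that each $q\in Q$ has a preimage under $\Pi$ at which $z=u(q)$. In particular $u=0$ on $\de Q$.

By Sard's theorem, the regular values of $\Pi$ form an open set of full measure. Near each of them $\Pi$ has finitely many smooth inverse branches $\iota_j$, and the sets $\{u=z\circ\iota_j\}$ cover a neighbourhood. Almost everywhere on such a set, $u$ and $z\circ\iota_j$ have the same differential. Therefore almost every $q\in Q$ has a preimage at which
\[
x=\de_\eta u(q),\qquad \de_\zeta z-x\,\de_\zeta y=\de_\zeta u(q).
\]
Since $h>0$, we may discard the other preimages in the area formula for $\Pi$. Using \eqref{eq:h},
\[
\int_Qh\,|\de_ty|\dd t\dd\zeta\ge\int_Q\big[\de_\zeta u+c_1\de_\eta u+c_0(\de_\eta u)^2+h_0(\eta,\zeta)\big]\dd\eta\dd\zeta .
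\]
The first two terms have integral zero and the third is nonnegative. This proves \eqref{eq:goal}. \qed

\section{Characteristics of contact-critical graphs}\label{sec:bigon}

In this section we prove Theorem~\ref{thm:bigon}. The matrices
\[
E_0=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
E_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
E_2=\begin{pmatrix}0&1\\1&0\end{pmatrix}
\]
satisfy $[E_1,E_0]=2E_2$, $[E_1,E_2]=2E_0$ and $[E_0,E_2]=2E_1$. Given a characteristic $g:[a,b]\to\R$ and $\lambda\in\mathbb C$, let $S_g(t,\lambda)$ solve
\[
S_g'=-\lambda\,n_gS_g,\qquad S_g(a,\lambda)=\Id,\qquad
n_g:=F(g'')E_0+g''E_1+E_2 .
\]

\begin{proposition}\label{prop:monodromy}
Let $\Gamma_f$ be contact-critical, and let $g_1\le g_2$ be characteristics on $[a,b]$ that agree at $a$ and at $b$. Then $S_{g_1}(b,\lambda)=S_{g_2}(b,\lambda)$ for all $\lambda\in\mathbb C$.
\end{proposition}

We combine it with the following theorem \cite{dB}; see \cite[Chapter 5]{Rem} and \cite{Rom} for expositions.

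\begin{theorem}[de Branges]\label{thm:dB}
Let $\mathcal H:[0,\ell]\to\R^{2\times2}$ be measurable, symmetric and positive semidefinite, with trace one. Let $S(s,\lambda)$ solve $E_0S'=\lambda\mathcal HS$ with $S(0,\lambda)=\Id$. Then the entire function $\lambda\mapsto S(\ell,\lambda)$ determines $\ell$, and it determines $\mathcal H$ almost everywhere.
\end{theorem}

\subsection{Proof of Proposition \ref{prop:monodromy}}
Fix $\lambda$. Consider two characteristics on $[a,b]$ with $g_1\le h_1\le h_2\le g_2$ and
\[
w:=h_2-h_1\le\delta .
\]
In this proof, $o(w^\alpha)$ denotes a quantity bounded by $\epsilon(\delta)w(t)^\alpha$, where $\epsilon(\delta)\to0$ as $\delta\to0$, independently of $t$, $h_1$ and $h_2$. We extend $h_1$ and $h_2$ slightly beyond $[a,b]$ by the same fixed arcs of characteristic, so that $w=0$ there. Put $\psi_i=h_i''$, $F_i=F(\psi_i)$, and
\begin{gather*}
M(t):=\int_{h_1(t)}^{h_2(t)}F'(\psi)\dd\tau,\qquad
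N(t):=\int_{h_1(t)}^{h_2(t)}fF'(\psi)\dd\tau,\\
K(t):=\int_{h_1(t)}^{h_2(t)}\big(F(\psi)-2\psi F'(\psi)\big)\dd\tau .
\end{gather*}
Subtract the identities \eqref{eq:flux} for $h_1$ and $h_2$, with $V=(0,\varphi(\eta))$ or $V=(\varphi(\eta),0)$ near the region between the two curves. We obtain, as distributions,
\begin{equation}\label{eq:conservation}
M''=F_2-F_1,\qquad N''+K'=F_2h_2'-F_1h_1' .
\end{equation}
Thus $M\in\Co^2$ and $N\in\Co^1$. Define
\[
Z(t):=\int_a^t(F_2w'-\psi_1M')\dd s .
\]

\begin{lemma}\label{lem:thin}
We have
\[
|w'|+|M'|=o(w^{1/2}),\qquad M=\frac{\psi_1}{F_1}\,w+o(w),\qquad Z=\frac{w}{F_1}+o(w).
\]
\end{lemma}

\begin{proof}
Since $|F'|\le1$, the functions $w$ and $w+M$, extended by zero, are nonnegative and of class $\Co^2$ on $\R$. Their second derivatives are $o(1)$, so the first estimate follows from \eqref{eq:glaeser}. The second follows from the uniform continuity of $\psi$.

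For the third, let $R:=N-h_1'M=\int_{h_1}^{h_2}(f-h_1')F'(\psi)\dd\tau$. By Lemma~\ref{lem:basic}, $R=o(w^{3/2})$. By \eqref{eq:conservation}, $N'+K-h_1'M'$ has the same derivative as $Z$, and both vanish to the left of $a$. So they are equal, and
\begin{equation}\label{eq:Z}
Z=R'+K+\psi_1M=R'+\frac{w}{F_1}+o(w),
\end{equation}
where we used $F(s)-sF'(s)=1/F(s)$. If $w(t_0)=0$, then $R(t)=O((t-t_0)^2)$, hence $R'(t_0)=0$ and $Z(t_0)=0$.

Suppose $w(t_0)=\ell^2$ with $\ell>0$. We have $(\sqrt w)'=o(1)$ on $\{w>0\}$, $Z'=o(w^{1/2})$ and $\ell\le\sqrt\delta$. Hence, on $[t_0,t_0+\ell]$,
\[
w=\ell^2(1+o(1)),\qquad F_1=F_1(t_0)+o(1),\qquad Z=Z(t_0)+o(\ell^2).
\]
The mean of $R'$ on this interval is $o(\ell^3)/\ell$. Averaging \eqref{eq:Z} gives $Z(t_0)=\ell^2/F_1(t_0)+o(\ell^2)$.
\end{proof}

Write $n_i=n_{h_i}$, $S_i=S_{h_i}$, and set
\[
A:=M'E_0+w'E_1,\qquad
B:=\tfrac12A^2+2\big(wE_0+ME_1+(Z-\tfrac12w'M')E_2\big).
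\]
We claim that
\begin{equation}\label{eq:AB}
A'=n_2-n_1,\qquad B'=An_2-n_1A .
\end{equation}
The first identity follows from \eqref{eq:conservation}. For the second, let $\hat n$, $\hat F$, $\hat\psi$ denote the means of the values for $i=1,2$. Then $An_2-n_1A=\frac12(A^2)'+[A,\hat n]$, and
\[
[A,\hat n]=2\big(w'E_0+M'E_1+(\hat Fw'-\hat\psi M')E_2\big).
\]
Finally $(Z-\frac12w'M')'=\hat Fw'-\hat\psi M'$, because $w''=\psi_2-\psi_1$ and $M''=F_2-F_1$. This proves \eqref{eq:AB}.

By Lemma~\ref{lem:thin}, $A=o(w^{1/2})$ and $B=\frac{2w}{F_1}n_1+o(w)$. The leading term of $B$ commutes with $n_1$, and $n_2-n_1=o(1)$. Hence $n_1B-Bn_2=o(w)$. Let $C:=\Id+\lambda A+\lambda^2B$. The matrices $S_i^{\pm1}$ are uniformly bounded, so \eqref{eq:AB} gives
\[
(S_1^{-1}CS_2)'=S_1^{-1}(\lambda n_1C+C'-\lambda Cn_2)S_2
=\lambda^3S_1^{-1}(n_1B-Bn_2)S_2=o(w).
\]
Since $C=\Id$ at $a$ and at $b$, we conclude that
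\begin{equation}\label{eq:close}
\|S_{h_2}(b,\lambda)-S_{h_1}(b,\lambda)\|\le\epsilon(\delta)\int_a^b(h_2-h_1)\dd t .
\end{equation}

Every point between $g_1$ and $g_2$ lies on a characteristic defined on $[a,b]$ and lying between them: follow any characteristic, in both directions, until it meets $g_1$ or $g_2$, and then follow that curve. All these functions are uniformly Lipschitz. Take $g_1$, $g_2$ and one such curve through each point of a sufficiently fine finite net, and rearrange them pointwise in increasing order. The rearranged functions are built from maxima and minima, so they are characteristics. They form a chain from $g_1$ to $g_2$ with gaps at most $\delta$. Summing \eqref{eq:close} along the chain,
\[
\|S_{g_2}(b,\lambda)-S_{g_1}(b,\lambda)\|\le\epsilon(\delta)\int_a^b(g_2-g_1)\dd t .
\]
Let $\delta\to0$. \qed

\subsection{Proof of Theorem \ref{thm:bigon}}
Let $g_1,g_2$ be characteristics on $[a,b]$ with the same endpoints. Passing to their minimum and maximum, we may assume $g_1\le g_2$. The equation for $S_g$ reads
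\[
E_0S_g'=\lambda\begin{pmatrix}F(g'')-1&g''\\ g''&F(g'')+1\end{pmatrix}S_g .
\]
The matrix is positive semidefinite, with trace $2F(g'')$. In the variable $s=2\int_a^tF(g'')$ this is a system as in Theorem~\ref{thm:dB}, and the off-diagonal entry of $\mathcal H$ is $\frac12F'(g'')$. By Proposition~\ref{prop:monodromy} and the injectivity of $F'$, the functions $g_1''$ and $g_2''$ agree as functions of $s$. Since $\mathrm dt/\mathrm ds=1/(2F(g''))$, they also agree as functions of $t$. Hence $g_1=g_2$. \qed

\section{Characteristics of contact-minimizing graphs}\label{sec:lens}

A characteristic $g:[a,b]\to\R$ is \emph{forward unique} if, for all $t\in(a,b]$, it is the only characteristic on $[a,t]$ with value $g(a)$ at $a$. \emph{Backward uniqueness} is defined in the same way, starting from $b$.

\begin{proposition}\label{prop:lens}
If $\Gamma_f$ is contact-minimizing, then every forward unique or backward unique characteristic is a parabola.
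\end{proposition}

The rotation $(\xi,\eta,\tau)\mapsto(-\xi,-\eta,\tau)$ exchanges the two cases. So let $g$ be forward unique on an interval, which after a translation is $[0,b]$. Extend $g$ as a characteristic to an open interval $I_0\supset[0,b]$, and set
\[
\sigma:=\tau-g(\eta),\qquad \Omega_d:=\{0<\eta<b,\ |\sigma|<d\}.
\]
Fix a compact interval $I\subset(0,b)$. We first stretch a short piece of the surface over $I$, so as to make the nearby characteristics almost parallel to $g$. We do not need to control the area in this step.

\begin{lemma}\label{lem:stretch}
For each $d>0$ there are $\delta\in(0,d)$ and an admissible $\phi$, supported in $\Omega_d$, such that
\[
|\bar f-g'|+|\bar\psi-g''|\le d\,\delta\qquad\text{on }\{\eta\in I,\ |\sigma|\le\delta\}.
\]
\end{lemma}

\begin{proof}
Take smooth functions $f_j$ with $|f_j-f|<1/j$ on $\overline{\Omega_d}$, and solve
\[
h_\pm'=f_j(t,h_\pm)\pm1/j,\qquad h_\pm(0)=g(0)\pm1/j .
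\]
By forward uniqueness and the Arzel\`a--Ascoli theorem, for large $j$ the solutions exist on $[0,b]$ and $|h_\pm-g|<d/2$. Fix such a $j$. Then $\pm(h_\pm'-f(t,h_\pm))>0$. Hence $c_\pm:=\pm(h_\pm-g)$ is positive, since it would have positive derivative at its first zero.

Let $\beta$ be smooth and nondecreasing, with $\beta=0$ on $(-\infty,\frac12]$ and $\beta(1)=1$. For $\epsilon>0$, the formula
\[
\tau=G(\eta,z):=g(\eta)+\epsilon z+\beta(z)c_+(\eta)-\beta(-z)c_-(\eta)
\]
defines $\Co^2$ coordinates $(\eta,z)\in[0,b]\times[-1,1]$, because $\de_zG\ge\epsilon$. Note that $G(\cdot,\pm1)=h_\pm\pm\epsilon$. So we can fix $\epsilon$ small and $z_0\in(\frac12,1)$ such that $|G-g|<d$ and
\[
\pm\grad^fz=\pm\frac{f-\de_\eta G}{\de_zG}<0\qquad\text{where }z_0\le\pm z\le1 .
\]
Take $\rho\in\Co^\infty_c((-1,1))$ with $\rho=1$ on $[-z_0,z_0]$ and $z\rho'(z)\le0$. Then $0\le\rho\le1$ and $\grad^f(\rho(z))\ge0$.

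Given $r\in(0,1)$, choose $\alpha\in\Co^\infty_c((0,b))$ with $\alpha\ge0$, $1+\alpha'>0$, and $\eta+\alpha(\eta)=\eta/r$ near $rI$. In the coordinates $(\eta,z)$ put
\[
\phi^s(\eta,z):=(\eta+s\rho(z)\alpha(\eta),z),\qquad s\in[0,1].
\]
These are $\Co^2$-diffeomorphisms supported in $\Omega_d$, and
\[
\grad^f\phi_1^s=1+s\rho\alpha'+s\alpha\,\grad^f(\rho(z))>0 .
\]
So $\phi:=\phi^1$ is admissible.

For $\eta$ near $rI$ and $|\sigma|<\epsilon/2$, the map $\phi$ is $(\eta,\sigma)\mapsto(\eta/r,\sigma)$. Therefore, for $t\in I$ and such $\sigma$,
\begin{align*}
\bar f(t,g(t)+\sigma)-g'(t)&=r\big(f(rt,g(rt)+\sigma)-g'(rt)\big),\\
\bar\psi(t,g(t)+\sigma)-g''(t)&=r^2\big(\psi(rt,g(rt)+\sigma)-g''(rt)\big).
\end{align*}
For $|\sigma|\le r^2$, both sides are $o(r^2)$ as $r\to0$, by Lemma~\ref{lem:basic} and the continuity of $\psi$. Take $r$ small and $\delta=r^2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lens}}
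We now collapse $\Omega_d$, except for the strip given by Lemma~\ref{lem:stretch}, which we expand to a prescribed shape.

Fix $\varphi\in\Co^\infty_c(\R)$, supported in $I$, with $\varphi\ge0$ and $\varphi=1$ on an open interval $I'$. Call $U\in\Co^\infty(\R^2)$ a \emph{profile} if
\[
U_z\ge0,\qquad U(t,z)=0\ \text{ for }z\le-1,\qquad U(t,z)=\varphi(t)\ \text{ for }z\ge1 .
\]
In particular $U(t,\cdot)=0$ for $t\notin I$. Fix $\chi\in\Co^\infty_c((-2,2))$ with $\chi=1$ on $[-1,1]$ and $x\chi'(x)\le0$. Fix also $\chi_0\in\Co_c^\infty(I_0;[0,1])$ with $\chi_0=1$ on $[0,b]$. For $d<\frac12$, take $\delta$ and $\phi$ from Lemma~\ref{lem:stretch}, and set
\[
v:=-\chi_0(\eta)\,\sigma\,\chi(\sigma/d)+s\,U(\eta,\sigma/\delta)\,\chi(\sigma),\qquad
u:=\varphi(\eta)\chi(\sigma).
\]
If $s>0$ is so small that $s|\de_\tau u|\le1$, then $1+\de_\tau v\ge0$. So \eqref{eq:competitor} holds. We split the integral into three parts and let $d\to0$, with $s$ and $U$ fixed.

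In $\Omega_d$ we have $\tau+v=g(\eta)+sU(\eta,\sigma/\delta)$. Thus $1+\de_\tau v=sU_z/\delta$, which vanishes unless $\eta\in I$ and $|\sigma|\le\delta$. On that set, \eqref{eq:chain} and Lemma~\ref{lem:stretch} give
\[
\bar\psi+\Delta^{\bar f}v=\Delta^{\bar f}(\tau+v)=g''+sU_{tt}+O(d).
\]
So $\Omega_d$ contributes $s\iint F(g''+sU_{tt})U_z\dd t\dd z+O(d)$.

In the rest of $\{|\sigma|\le2d\}$ we have $\bar f=f$, and the second term of $v$ is locally equal to $0$ or to $s\varphi(\eta)$. By \eqref{eq:leibniz} and \eqref{eq:step}, $\de_\tau v$ and $\Delta^fv$ are bounded there independently of $d$. This part contributes $O(d)$.

Finally, $v=0$ on $\{\sigma<-2d\}$ and $v=su$ on $\{\sigma>2d\}$. In the limit we get
\begin{multline*}
0\le\int_{\{\sigma>0\}}\big[F(\psi+s\Delta^fu)(1+s\de_\tau u)-F(\psi)\big]\dd\eta\dd\tau\\
+s\iint F(g''+sU_{tt})\,U_z\dd t\dd z .
\end{multline*}
The right-hand side is a smooth function of $s$ that vanishes at $s=0$. Its derivative there is $\int_{\{\sigma>0\}}\I(0,u)+\int F(g'')\varphi$, which is zero by Proposition~\ref{prop:flux}. So the coefficient of $s^2$ is nonnegative. The first integral does not involve $U$. Hence there is a constant $C_0$ such that
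\begin{equation}\label{eq:lower}
\iint F'(g''(t))\,U_{tt}U_z\dd t\dd z\ge-C_0\qquad\text{for every profile }U .
\end{equation}

Take $\beta_1,\beta_2\in\Co^\infty_c((-\frac12,\frac12))$ with mean zero and $\int\beta_1\beta_2'=1$. For $a\in\Co^\infty_c(I')$ and $m\in\R$, put $a_1=a\cos(mt)$, $a_2=a\sin(mt)$ and
\[
U(t,z)=\varphi(t)k(z)+a_1(t)\beta_1(z)+a_2(t)\beta_2(z).
\]
Recall that $k'=\frac12$ on $[-\frac12,\frac12]$. So, if $\sup|a|$ is small, $U$ is a profile for every $m$. For $t\notin I'$ it does not depend on $m$, while for $t\in I'$
\[
\int U_{tt}U_z\dd z=a_1''a_2-a_2''a_1=-m\,(a^2)' .
\]
Letting $m\to\pm\infty$ in \eqref{eq:lower}, we get $\int F'(g'')(a^2)'\dd t=0$. By homogeneity this holds for all $a\in\Co^\infty_c(I')$. By polarization, $F'(g'')$ has zero distributional derivative on $I'$. Since $I'$ can exhaust $(0,b)$, the function $g''$ is constant. \qed

\section{Classification of contact minimizers}\label{sec:proofs}

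\subsection{Proof of Theorem \ref{thm:main}}
Suppose that $\Gamma_f$ is ruled. The integrand in \eqref{eq:deficit} is continuous and nonnegative, so $\D_f(\Phi)\ge0$. If $\D_f(\Phi)=0$, then $\mathrm d\Phi(T)$ is parallel to $T$ at every point of $\Gamma_f$. Along a ruling, $T$ is the restriction of a left-invariant field. So the image of the ruling lies on an integral line of that field. Since $\Phi$ fixes both ends of the ruling, it maps the ruling onto itself. Hence $\Phi(\Gamma_f)=\Gamma_f$.

Conversely, suppose that $\Gamma_f$ is contact-minimizing, and fix $p=(a,\tau_0)\in\R^2$. For $b>a$ close to $a$, there are a smallest and a largest characteristic $g_-\le g_+$ on $[a,b]$ starting at $p$, and every characteristic starting at $p$ stays between them. Let
\[
W:=\{(t,\tau):\ a\le t\le b,\ g_-(t)\le\tau\le g_+(t)\}.
\]
Each point of $W$ is joined to $p$ by a characteristic: go backward until $g_-$ or $g_+$ is reached, and then follow that curve. By Theorem~\ref{thm:bigon} this characteristic is unique. For $y\in J:=[g_-(b),g_+(b)]$, let $h_y$ be the one ending at $(b,y)$. By uniqueness and compactness, $y\mapsto h_y$ is continuous in the uniform norm. Put
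\[
t_\pm(y):=\max\{t\in[a,b]:h_y(t)=g_\pm(t)\}.
\]
These functions are upper semicontinuous. By Theorem~\ref{thm:bigon}, $h_y=g_\pm$ on $[a,t_\pm(y)]$.

If $\max\{t_-(y),t_+(y)\}<t<b$, then $h_y$ is backward unique on $[t,b]$. Indeed, $g_-<h_y<g_+$ there. A characteristic branching off $h_y$ backward would stay in $W$ for a while, and so it would give a second characteristic from $p$ to $(b,y)$. By Proposition~\ref{prop:lens}, $h_y$ is a parabola on $[\max\{t_-(y),t_+(y)\},b]$. In other words, the two sets
\[
J_\pm:=\{y\in J:\ h_y\text{ is a parabola on }[t_\pm(y),b]\}
\]
cover $J$; the condition is void when $t_\pm(y)=b$. They are nonempty, since $g_\pm(b)\in J_\pm$. They are closed, by the continuity of $h_y$ and the upper semicontinuity of $t_\pm$. As $J$ is connected, there is $y\in J_-\cap J_+$.

For this $y$, the function $h_y$ is a parabola on $[t_0,b]$, where $t_0=\min\{t_-(y),t_+(y)\}$. On $[a,t_0]$ we have $g_-=h_y=g_+$. So, if $t_0>a$, then $h_y$ is forward unique on $[a,t_0]$, and it is a parabola there too. Since $h_y$ is of class $\Co^2$, it is a parabola on $[a,b]$.

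By symmetry, there is also a parabolic characteristic ending at $p$. The two arcs form a characteristic, which is of class $\Co^2$ and hence a single parabola. Since $p$ was arbitrary, $\Gamma_f$ is ruled. \qed

\subsection{Proof of Theorem \ref{thm:stable}}
Contact-minimizing graphs are contact-stable. By Theorem~\ref{thm:main}, it remains to prove that a contact-stable graph with $f$ locally Lipschitz is ruled. Lift the maps $(\eta,\tau)\mapsto(\eta,\tau+\epsilon v)$ as in Section~\ref{ss:lift}. Stability and density give
\begin{equation}\label{eq:second}
\int_{\R^2}\big[F''(\psi)(\Delta^fv)^2+2F'(\psi)\,\Delta^fv\,\de_\tau v\big]\dd\eta\dd\tau\ge0
\qquad\forall v\in\Co^2_c(\R^2).
\end{equation}
Near any point, the characteristics form a family $g(t,z)$, $(t,z)\in I\times(z_0,z_1)$, which is increasing and uniformly bi-Lipschitz in $z$. Define $\zeta$ by $\zeta(t,g(t,z))=z$, and extend it by $z_0$ below this family and by $z_1$ above it. Set
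\[
\zeta_\delta(\eta,\tau):=z_0+\int_{z_0}^{z_1}k\Big(\frac{\tau-g(\eta,z)}\delta\Big)\dd z .
\]
The set of $z$ with $|\tau-g(\eta,z)|\le\delta$ has measure $O(\delta)$. Hence $\zeta_\delta\to\zeta$ uniformly, and $\de_\tau\zeta_\delta$ is bounded and converges weakly to $\de_\tau\zeta$. By \eqref{eq:step}, $\grad^f\zeta_\delta$ and $\Delta^f\zeta_\delta$ tend to zero uniformly. For $U\in\Co^\infty_c(I\times(z_0,z_1))$, insert $v=U(\eta,\zeta_\delta)$ in \eqref{eq:second}. Using \eqref{eq:chain} and letting $\delta\to0$, we get
\[
\iint\big[F''(g_{tt})\,U_{tt}^2\,g_z+2F'(g_{tt})\,U_{tt}U_z\big]\dd t\dd z\ge0 .
\]
Apply this to the real and imaginary parts of $a(t,z)e^{i(t+mz)}$, where $a$ is a real test function, and add the results. The only term that depends on $m$ is $2m\iint F'(g_{tt})\,\de_t(a^2)\dd t\dd z$. Since $m\in\R$ is arbitrary, this integral vanishes. By polarization $g_{tt}$ does not depend on $t$, so $\Gamma_f$ is ruled. \qed

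\begin{remark}\label{rem:catenary}
Stability cannot be replaced by criticality in Theorem~\ref{thm:stable}. For $f=\sqrt{1+\tau^2}$ we have $\psi=\tau$ and $\grad^f(F'(\psi))=f^{-2}\neq0$, so $\Gamma_f$ is not ruled. On the other hand $(\grad^f+2\de_\tau f)f^{-2}=0$, so $\Gamma_f$ is contact-critical by \cite[Propositions 5.3, 6.2 and 6.3]{Golo}. An analogous example for the intrinsic Dirichlet energy is given in \cite{Young-harm}.
\end{remark}

\appendix
\section{Elementary formulas}

Let $f\in\Cow$, and let $u$, $v$ and $U=U(t,z)$ be of class $\Co^2$. Differentiating twice along a characteristic gives
\begin{align}
\Delta^f(uv)&=u\,\Delta^fv+2\,\grad^fu\,\grad^fv+v\,\Delta^fu,\label{eq:leibniz}\\
\Delta^f\big(U(\eta,v)\big)&=U_{tt}+2U_{tz}\grad^fv+U_{zz}(\grad^fv)^2+U_z\Delta^fv .\label{eq:chain}
\end{align}
If $g\in\Co^2$ and $\sigma=\tau-g(\eta)$, then $\grad^f\sigma=f-g'$ and $\Delta^f\sigma=\psi-g''$. Suppose that $g$ is a characteristic of $f$, and that $\kappa$ is smooth with $\kappa'$ compactly supported. Then Lemma~\ref{lem:basic} gives, as $\delta\to0$,
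\begin{equation}\label{eq:step}
\grad^f\big(\kappa(\sigma/\delta)\big)=o(\delta^{-1/2}),\qquad
\Delta^f\big(\kappa(\sigma/\delta)\big)=o(\delta^{-1}),
\end{equation}
uniformly on compact sets and uniformly in $g$.

Finally, if $w\in\Co^2(\R)$ is nonnegative, then
\begin{equation}\label{eq:glaeser}
w'(t)^2\le2\,w(t)\sup|w''| ,
\end{equation}
because $w(t)+w'(t)x+\frac12x^2\sup|w''|\ge w(t+x)\ge0$ for all $x\in\R$.

\end{document}
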